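\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fr}{\mathfrak}
\newcommand{\tri}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Iso}{Isom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title{Large isometry groups of Alexandrov and non-branching spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
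\subjclass[2020]{53C23, 53C20, 57S20}
\keywords{Alexandrov space, RCD space, isometry group, dimension gap, warped product}

\begin{abstract}
For every $n$, we find all the integers that occur as the dimension of the isometry group of an $n$-dimensional Alexandrov space. The same list holds for $\RCD(K,N)$ spaces of essential dimension $n$ and, with no curvature assumption, for proper non-branching geodesic spaces of covering dimension $n$. We prove that an Alexandrov or $\RCD$ space whose isometry group has dimension greater than $\fl{n/2}^2+n$ is a warped product, or the quotient of one by an involution, whose fiber is a space form of dimension greater than $n/2$. This threshold is optimal for every $n\geq4$.
\end{abstract}

\maketitle

\section{Introduction}

An Alexandrov space may have a dense set of singular points, yet its isometry group is a Lie group \cite{FY}. The same holds for $\RCD(K,N)$ spaces, the larger class defined by a synthetic lower bound on the Ricci curvature \cite{GS,So}. The two classical questions on groups of motions therefore make sense for these spaces: which dimensions can the group have, and what does the space look like when the group is large?

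Galaz-Garc\'ia and Guijarro \cite{GG} proved that $\dim\Iso(X)\leq n(n+1)/2$ for an Alexandrov space $X$ of dimension $n$, with equality only for space forms. They also showed that $X$ is Riemannian if $\dim \Iso(X)=n(n-1)/2+1$, and they extended the first family of gaps found by Mann \cite{Ma1,Ma3}. The bound and its equality case were carried over to $\RCD$ spaces in terms of $N$ in \cite{GS}, and in terms of the essential dimension, under extra assumptions on the action, in \cite{GKMS}. N\'u\~nez-Zimbr\'on, Santos-Rodr\'iguez and Zamora \cite{NSZ} removed those assumptions and proved the bound $n(n-1)/2$ for non-transitive groups. Gaps for compact groups acting on $\RCD$ spaces appear in \cite{SR}, and actions of cohomogeneity one are studied in \cite{CNS}.

More is known for manifolds. Mann \cite{Ma2} found further gaps for compact transformation groups. Warped products arise in the classification of Riemannian manifolds with many isometries (see \cite{Ko,KN}). For homogeneous Riemannian manifolds of dimension $n\geq 11$, the isotropy representation is known to split off a standard representation of a rotation group once $\dim\Iso>n^2/4+n$ (see \cite{CM} and the references there). The Lie-theoretic part of our argument follows the pattern of these works.

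In this paper we answer the first question completely, and the second down to the dimension of the isometry group of complex projective space. Section~\ref{S:prelim} contains background material and a principal orbit theorem for non-branching geodesic spaces, whose isometry groups are not assumed to be Lie groups. In section~\ref{S:bound} we bound the dimension of the orbits. In section~\ref{S:isotropic} we show that an action with isotropic principal orbits on an $\RCD$ space gives a warped product decomposition. The proof uses only non-branching and the splitting of tangent cones, so the group need not be compact or preserve the measure. In section~\ref{S:rigidity} we deduce that an Alexandrov or $\RCD$ space with
\[
\dim\Iso(X)>\fl{n/2}^2+n
\]
is isometric to $B\times_fF$ or to $(B\times_f\sphere^k)/\mathbb Z_2$, with fiber a space form of dimension $k>n/2$ (Theorem~\ref{T:rigidity}). Thus metric rigidity holds from $n(n+1)/2$ down to about half of that value, and for $n\geq4$ the threshold cannot be lowered. We also find that, for $n\geq3$, the bound and the equality case of \cite{GG} need no curvature assumption beyond non-branching. Finally, in section~\ref{S:gaps} we prove that, for every $n$, the possible values of $\dim\Iso(X)$ are exactly the dimensions of the isometry groups of products of spheres, copies of $\CC P^2$ and copies of $\CC P^5$, of total dimension at most $n$ (Theorem~\ref{T:gaps}). We obtain the corresponding complete lists for non-homogeneous spaces and for closed subgroups.

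\section{Preliminaries}\label{S:prelim}

\subsection{Background and notation}\label{SS:background}
We write
\[
\tri{k}=\frac{k(k+1)}2,\qquad T(n)=\fl{n/2}^2+n .
\]
Geodesics in metric spaces are minimizing and have unit speed. Throughout, $(X,d)$ is a proper geodesic space with more than one point which is \emph{non-branching}: two geodesics with the same domain that agree on a non-trivial initial interval coincide. We call $X$ an \emph{$n$-space} if one of the following holds:
\begin{enumerate}
\item[(a)] $X$ has covering dimension $n<\infty$;
\item[(b)] $X$ carries a measure of full support making it an $\RCD(K,N)$ space, $N<\infty$, of essential dimension $n$.
\end{enumerate}
We use only the following facts about the spaces in (b). They are proper, geodesic and non-branching \cite{De}, and their isometry groups are Lie groups \cite{GS,So}. On a dense set of points, called \emph{regular}, every tangent cone is $\RR^n$ \cite{BS}. At any point, every sequence of blow-ups subconverges to an $\RCD(0,N)$ space, and such a space splits isometrically along any line that it contains \cite{Gi}. Alexandrov spaces of dimension $n$ satisfy both (a) and (b); for them these facts are in \cite{BBI,FY}.

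The group $\Iso(X)$ is locally compact and second countable, and it acts properly. Its covering dimension equals that of its identity component $\Iso_0(X)$. If $G$ is a closed subgroup, the isotropy groups $G_x$ are compact, and the orbits $Gx\cong G/G_x$ are closed. A geodesic is \emph{horizontal} if its length is the distance between the orbits of its endpoints. Any point can be joined to any other orbit by a horizontal geodesic.

Let $F=L/H$, where $L$ is a connected Lie group and $H$ is compact, carry an invariant Riemannian metric. We call $F$ \emph{isotropic} if $\dim F\geq2$ and $H$ is transitive on the unit sphere at the base point $o$. Then $L$ is transitive on the pairs of points at any given distance, and $F$ is a Euclidean space or a symmetric space of rank one \cite[\S8.12]{Wo}. In particular, the identity component $H_0$ fixes only $o$, unless $F$ is a sphere, when it fixes exactly $\pm o$. By a \emph{space form} we mean $\RR^k$, $\sphere^k$, $\RR P^k$ or $\HH^k$.

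Let $B$ be a length space and let $f:B\to[0,\infty]$ be lower semicontinuous. The \emph{warped length} of an absolutely continuous curve $(\beta,\sigma)$ in $B\times F$ is
\[
\int\sqrt{|\beta'|^2+f(\beta)^2|\sigma'|^2}\,dt,\qquad\text{with }\infty\cdot0=0 .
\]
Let $d_f$ be the induced pseudodistance. The \emph{warped product} $B\times_fF$ is obtained by identifying points at distance zero. We allow the value $\infty$ because of $\RCD$ spaces such as the Grushin half-plane \cite{DHPW}.

\subsection{Principal orbits}\label{SS:principal}
The first assertion below is Kleiner's Isotropy Lemma, with the proof given in \cite{GG}. For the second, Baire's theorem replaces the usual choice of a smallest isotropy group, which requires a Lie group.

\begin{lem}\label{L:principal}
Let $G\leq\Iso(X)$ be closed.
\begin{enumerate}
\item An element of $G$ that fixes an interior point of a horizontal geodesic fixes the whole geodesic.
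\item There is a compact subgroup $H\leq G$ such that every isotropy group contains a conjugate of $H$, and the points whose isotropy group is conjugate to $H$ form a residual set.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c:[0,a]\to X$ be horizontal and let $g$ fix $c(t)$, $0<t<a$. The path $c|_{[0,t]}$ followed by $gc|_{[t,a]}$ realizes the distance between two orbits, so it is a geodesic. By non-branching, $gc=c$ on $[t,a]$. Reversing $c$ proves (1).

Choose countably many compact sets $K_j\subset G$ whose interiors form a base. The sets $A_j=\{x:G_x\cap K_j\neq\emptyset\}$ are closed, so the set $R$ of points lying on no boundary $\partial A_j$ is residual. Let $c$ be a horizontal geodesic starting at $x\in R$. By (1), its interior points have a common isotropy group $K\subset G_x$. If $g\in G_x\setminus K$, choose $K_j$ containing $g$ and disjoint from $K$. Then $x\in A_j$, but no interior point of $c$ is in $A_j$, contradicting $x\in R$. Hence $G_x$ fixes $c$. So $G_x$ lies in the isotropy group of some point on each orbit. If $x,y\in R$ lie on different orbits, apply this in both directions to a horizontal geodesic from $x$ to a point $gy$; the set $R$ is $G$-invariant for a conjugation-invariant family of sets $K_j$, and in any case the property just proved passes from $y$ to $gy$. We get $G_x=gG_yg^{-1}$, which proves (2).
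\end{proof}

Points with isotropy group conjugate to $H$, and their orbits, are called \emph{principal}. They are dense, so $G$ acts effectively on $G/H$. If $H$ is a Lie group, it cannot properly contain a conjugate of itself. Consequently:
\begin{equation}\label{E:horizontal}
\begin{gathered}
\text{a horizontal geodesic starting at a point with isotropy group $H$}\\
\text{has isotropy group $H$ at all its interior points.}
\end{gathered}
\end{equation}
If $G$ is a Lie group, the principal points form an open set, because isotropy groups at points near $x$ are conjugate to subgroups of $G_x$ \cite[\S5.3]{MZ}.

Suppose now that $X$ is an $n$-space and $G$ is connected. In case (a) we need the following structure theory \cite[Chapter IV and \S6.3]{MZ}. A connected, second countable, locally compact group that acts effectively and transitively on a finite-dimensional locally compact space is finite-dimensional. It then has a compact, totally disconnected, central subgroup $Z$ such that $G/Z$ is a Lie group and $G$ is locally isomorphic to $Z\times G/Z$. Thus $G$ has a Lie algebra $\fr g$ of dimension $\dim G$ and an adjoint representation. Subalgebras of $\fr g$ integrate to homomorphisms from simply connected Lie groups to $G$, and $\exp\fr g$ generates a dense subgroup. In case (b) one can take $Z$ trivial.

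Effectiveness gives $H\cap Z=\{1\}$, so $H$ is a Lie group. Write $\fr g=\fr h\oplus\fr m$ with $\fr m$ invariant under $H$, and put $m=\dim\fr m$. Then $G/H$ is locally the product of $\RR^m$ and a totally disconnected space, so it has dimension $m$. The kernel of the action of $H$ on $\fr m$ is normalized by $H$ and centralized by $\exp\fr m$. It is therefore normal in $G$, hence trivial. So
\begin{equation}\label{E:dimG}
H_0\subset\SO(\fr m)=\SO(m),\qquad \dim G=m+\dim H_0 .
\end{equation}

\subsection{Large subgroups of the rotation group}
The next lemma is a version, valid in all dimensions, of the splitting quoted in \cite{CM}. We use the dimensions of the smallest representations of the compact simple Lie algebras, as given by Weyl's formula.

\begin{lem}\label{L:large}
Let $H\subset\SO(m)$ be compact and connected, with $\dim H>\fl{m/2}^2$. Then $\RR^m=V\oplus V'$ and $H=H_1\times H_2$, where $H_1\subset\SO(V)$, $H_2\subset\SO(V')$, and $k=\dim V$ satisfies $k\geq3$ and $k>m/2$. The group $H_1$ is $\SO(k)$, or $G_2$ with $k=7$, or $\Spin(7)$ with $k=8$.
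\end{lem}

\begin{proof}
The hypothesis forces $m\geq3$. Assume first that $H$ is irreducible. It is not contained in a group $\UU(m/2)$, which has dimension $m^2/4$. So it is absolutely irreducible, and hence semisimple.

If $\fr h$ is not simple, then $\CC^m$ is a tensor product of two self-dual representations, of dimensions $a\geq2$ and $m/a\geq2$. Each preserves a non-degenerate symmetric or skew form, so
\[
\dim H\leq\tri a+\tri{m/a}\leq3+m(m+2)/8 .
\]
This is at most $\fl{m/2}^2$ for $m=6$ and $m\geq8$. As $m$ is composite, $m=4$ and $H=\SO(4)$.

Let $\fr h$ be simple. The smallest non-trivial real representations of $\fr{su}(r)$ ($r=3$ or $r\geq5$), $\fr{sp}(r)$ ($r\geq3$), $\fr f_4$, $\fr e_6$, $\fr e_7$, $\fr e_8$ have dimensions $2r$, $4r$, $26$, $54$, $112$, $248$. This excludes these algebras. For $\fr{so}(3)$ and $\fr g_2$, the hypothesis leaves only $m=3$ and $m=7$, respectively. An absolutely irreducible real representation of $\fr{so}(r)$, $r\geq5$, has $m=r$, or is the spin representation of $\fr{so}(7)$, or has $m\geq3r/2$. In the last case $r(r-1)/2\leq(3r-2)^2/16\leq\fl{m/2}^2$. This settles the irreducible case.

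In general, let $V$ be an irreducible summand of largest dimension $k$, let $V'=V^\perp$, and put $l=m-k$. If $k\leq m/2$, then $\dim H\leq m(k-1)/2\leq\fl{m/2}^2$. So $l<k$. The image $\bar H$ of $H$ in $\SO(V)$ satisfies $\dim H\leq\dim\bar H+l(l-1)/2$. Moreover,
\[
\fl{k/2}^2+l(l-1)/2\leq\fl{m/2}^2 .
\]
This is clear for $l\leq1$, and for $l\geq2$ it follows from $\fl{m/2}\geq(k+l-1)/2$. Hence $\dim\bar H>\fl{k/2}^2$, and $\bar H$ is one of the three groups in the statement.

Write $\fr h=\fr h_1\oplus\fr h_2$ as a sum of ideals, with $\fr h_2$ the kernel of the action on $V$. Since $l<k$, the algebra $\fr h_1$ acts trivially on $V'$, except possibly when $(\bar H,l)$ is $(\SO(4),3)$ or $(\Spin(7),7)$. In these cases $\dim H\leq9$ and $\dim H\leq42$, respectively, contrary to the hypothesis.
\end{proof}

\section{Dimension bound}\label{S:bound}

We first bound the dimension of the orbits. In case (b), the resulting bounds on $\dim G$ were obtained in \cite{NSZ} by a different method.

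\begin{thm}\label{T:bound}
Let $X$ be an $n$-space and let $G\leq\Iso(X)$ be closed and connected, with principal orbits of dimension $m$. Then $m\leq n$, and $m\leq n-1$ if $G$ is not transitive. Moreover, $\dim G\leq\tri m$.
\end{thm}

\begin{proof}
The last assertion follows from \eqref{E:dimG}. In case (a), $m\leq n$ because orbits are subspaces of $X$. If $G$ is not transitive, take a horizontal geodesic $c:[0,a]\to X$ starting at a point with isotropy group $H$, and a compact $m$-cell $Q\subset G/H$. By \eqref{E:horizontal}, the map $(gH,t)\mapsto gc(t)$ embeds $Q\times[0,a/2]$ in $X$. Hence $m+1\leq n$.

In case (b) the principal points form an open set, so some principal point $x$ is regular. Put $O=Gx$. Let $e=n$ if $G$ is transitive and $e=n-1$ otherwise. Consider a limit $E\subset\RR^n$ of $O$ under a sequence of blow-ups at $x$.

If $G$ is not transitive, a horizontal geodesic of a fixed length starts at each point of $O$. So each $z\in E$ is the origin of a ray $c$ with $d(c(t),E)=t$ for all $t$. Then $E$ lies in a closed half-space whose boundary contains $z$. Thus $E$ lies in the boundary of its closed convex hull.

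In either case there is $C=C(n)$ such that, for all $\varepsilon\in(0,1)$, the set $E\cap\bar B_1(0)$ is covered by at most $C\varepsilon^{-e}$ balls of radius $\varepsilon/2$ centered on $E$. By compactness of the blow-ups, for all sufficiently small $r$ the set $O\cap\bar B_r(x)$ is covered by at most $C\varepsilon^{-e}$ balls of radius $\varepsilon r$ centered on $O$. Since $O$ is homogeneous, this can be iterated. Hence the Hausdorff dimension of $O$ is at most $e+\log C/\log(1/\varepsilon)$. Letting $\varepsilon\to0$ gives $m\leq e$, because Hausdorff dimension bounds covering dimension.
\end{proof}

\begin{example}
Non-branching cannot be dropped. A bouquet of $j\geq2$ round $2$-spheres is a compact geodesic space of dimension $2$ whose isometry group has dimension $j$.
\end{example}

\section{Isotropic orbits}\label{S:isotropic}

This section contains the geometric part of the argument.

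\begin{thm}\label{T:isotropic}
Let $L\leq\Iso(X)$ be a closed connected Lie subgroup whose principal orbit $F=L/H$ is isotropic, of dimension $k$.
\begin{enumerate}
\item The action of $\Iso(F)$ on a principal orbit extends to a continuous isometric action on $X$ with the same orbits as $L$. If $L$ is transitive, then $X$ is homothetic to $F$.
\item If $X$ is an $\RCD(K,N)$ space, there are a proper geodesic space $B$ and a lower semicontinuous function $f:B\to[0,\infty]$ such that $X$ is equivariantly isometric to
\[
B\times_fF\qquad\text{or}\qquad(B\times_f\sphere^k)/\mathbb Z_2 .
\]
In the second case $F=\sphere^k$, and $\mathbb Z_2$ acts by $(\tau,-1)$, where $\tau$ is an isometric involution of $B$ preserving $f$.
\item If $X$ is an $n$-dimensional Alexandrov space and $F$ is a space form, then $f$ is finite and locally Lipschitz. Moreover, $B$ in the first case, and $B/\tau$ in the second, is an Alexandrov space of dimension $n-k$.
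\end{enumerate}
\end{thm}

\begin{proof}[Proof of (1)]
Let $Y\subset X$ be the fixed point set of $H$ and define
\[
\Phi:Y\times F\to X,\qquad\Phi(y,go)=gy .
\]
This map is continuous and equivariant, and it is onto by Lemma~\ref{L:principal}. Since $L$ is transitive on pairs of points of $F$ at a given distance, $d(\Phi(y,p),\Phi(y',p'))$ depends only on $y$, $y'$ and $d_F(p,p')$. Hence $\varphi\cdot\Phi(y,p)=\Phi(y,\varphi p)$ is a well-defined continuous isometric action of $\Iso(F)$.

Define $\rho_y$ by $\rho_y(d_F(p,q))=d(\Phi(y,p),\Phi(y,q))$. The function $\rho_y(s)$ is continuous in $(y,s)$, is subadditive in $s$, and vanishes at $s=0$. Therefore
\begin{equation}\label{E:f}
f(y):=\lim_{s\to0}\frac{\rho_y(s)}s=\sup_{s>0}\frac{\rho_y(s)}s\in[0,\infty]
\end{equation}
exists and is lower semicontinuous. It vanishes exactly at the fixed points of $L$.

If $L$ is transitive, identify $X$ with $F$ by $\Phi(y,\cdot)$. Then $d\leq f(y)d_F$. Subdividing a geodesic of $X$ into short pieces and using \eqref{E:f} gives $d\geq\lambda d_F$ for every $\lambda<f(y)$. So $d=f(y)d_F$.
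\end{proof}

\begin{proof}[Proof of (2)]
We begin by constructing $B$. If $F$ is a sphere, choose $w\in L$ with $wo=-o$. It normalizes $H$ and $w^2\in H$, so it restricts to an isometric involution $\tau$ of $Y$. We have $\Phi(\tau y,p)=\Phi(y,-p)$ and $f\circ\tau=f$. If $F$ is not a sphere, let $\tau$ be the identity.

For $y\in Y$, the set $L_y\,o$ is a compact submanifold of $F$ with $H$-invariant tangent space at $o$. So it is all of $F$, or it is finite and hence fixed pointwise by $H_0$. Thus the orbit $Ly$ is a point, or $F$, or $F/\pm1$ with $F$ a sphere. In all cases $Ly\cap Y=\{y,\tau y\}$.

\begin{lem}\label{L:base}
For $y,y'\in Y$ there is a horizontal geodesic in $Y$ from $y$ to $y'$ or to $\tau y'$. For fixed $y$, and $y'$ close enough to $y$, it can be chosen to end at $y'$. Principal points are dense in $Y$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{L:base}]
If $y$ is principal, a horizontal geodesic from $y$ to $Ly'$ lies in $Y$ by \eqref{E:horizontal}, so it ends at $y'$ or $\tau y'$. Its interior points are principal. Applying $\tau$ if necessary, we see that principal points are dense in $Y$. The first assertion for general $y$ follows by taking limits. If $\tau y=y$, we can apply $\tau$ to make the geodesic end at $y'$. If $\tau y\neq y$ and $d(y,y')<d(y,\tau y)/2$, then $d(y,\tau y')>d(y,y')$, so it already ends at $y'$.
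\end{proof}

It follows that $Y$ is connected, or has two components which $\tau$ interchanges. Let $B$ be a component, with its induced length metric $d_B$. For each $y\in B$,
\begin{equation}\label{E:local}
d_B(y,y')=d(y,y')=d(Ly,Ly')\qquad\text{for $y'$ close to $y$.}
\end{equation}
So $B$ is complete and locally compact, hence proper and geodesic. Let $\Gamma$ be generated by $(\tau,-1)$ if $F$ is a sphere and $B=Y$, and let $\Gamma$ be trivial otherwise.

The map $\Phi:B\times F\to X$ is onto and $\Gamma$-invariant. It is proper: if $\Phi(y,p)$ stays bounded, then $y$ does by Lemma~\ref{L:base}, and then $p$ does because the action is proper. Over the complement of the fixed set of $L$, the fibers of $\Phi$ are the orbits of the free action of $\Gamma$. So $\Phi$ is a covering map there. We must show that
\begin{equation}\label{E:warped}
d(\Phi(a),\Phi(b))=\min_{\gamma\in\Gamma}d_f(a,\gamma b)\qquad\text{for }a,b\in B\times F .
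\end{equation}

\begin{lem}\label{L:pythagoras}
If $0<f(y)<\infty$, then, as $(y',p')\to(y,p)$,
\[
d(\Phi(y,p),\Phi(y',p'))^2=(1+o(1))\bigl(d_B(y,y')^2+f(y)^2d_F(p,p')^2\bigr).
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{L:pythagoras}]
Let $(y_i,p_i)\to(y,p)$ with $r_i^2=d_B(y,y_i)^2+f(y)^2d_F(p,p_i)^2>0$. Put $x=\Phi(y,p)$, $x_i=\Phi(y_i,p_i)$ and $z_i=\Phi(y,p_i)$. By \eqref{E:local}, for large $i$ the point $z_i$ is a nearest point of $Lx$ to $x_i$, at distance $d_B(y,y_i)$. By \eqref{E:f}, $d(x,z_i)=(1+o(1))f(y)d_F(p,p_i)$.

Pass to a subsequence along which $(r_i^{-1}X,x)$ converges, with $x\to x_0$, $x_i\to x_\infty$ and $z_i\to z_\infty$. Let $\sigma_i:\RR\to F$ be a unit speed Riemannian geodesic with $\sigma_i(0)=p$ which minimizes from $p$ to $p_i$. By \eqref{E:f}, the curves $t\mapsto\Phi(y,\sigma_i(r_it/f(y)))$ subconverge to a line $\ell$ through $x_0$ and $z_\infty$. These curves lie in $Lx$, so $z_\infty$ is a nearest point of $\ell$ to $x_\infty$. The limit space splits along $\ell$. Therefore
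\[
d(x_0,x_\infty)^2=d(x_0,z_\infty)^2+d(z_\infty,x_\infty)^2=1 .\qedhere
\]
\end{proof}

We prove the inequality $\leq$ in \eqref{E:warped}. Let $(\beta,\sigma)$ have finite warped length and put $c=\Phi(\beta,\sigma)$. Given $s<t$, let $t^*$ minimize $f\circ\beta$ on $[s,t]$. Move in $B$ from $\beta(s)$ to $\beta(t^*)$, then in $F$ from $\sigma(s)$ to $\sigma(t)$, and then in $B$ to $\beta(t)$. By \eqref{E:f},
\[
d(c(s),c(t))\leq\int_s^t\bigl(|\beta'|+f(\beta)|\sigma'|\bigr).
\]
So $c$ is absolutely continuous, and $|c'|\leq|\beta'|$ almost everywhere on the set where $f(\beta)|\sigma'|=0$. At almost every other time $0<f(\beta)<\infty$, and Lemma~\ref{L:pythagoras} gives $|c'|^2=|\beta'|^2+f(\beta)^2|\sigma'|^2$. Thus the length of $c$ is at most the warped length of $(\beta,\sigma)$.

For the opposite inequality, let $c$ be a geodesic from $\Phi(y,p)$ to $\Phi(y',p')$. Suppose that it meets a fixed point $z$ of $L$. Then $z\in B$, and Lemma~\ref{L:base} shows that $c$ has length $d_B(y,z)+d_B(z,y')$. This is the warped length of a path through $(y,p)$, $(z,p)$, $(z,p')$ and $(y',p')$, since $f(z)=0$.

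Otherwise, lift $c$ to a continuous curve $(\beta,\sigma)$ from $(y,p)$ to a $\Gamma$-translate of $(y',p')$. Fix $t$. For $t'$ close to $t$, \eqref{E:local} gives $d_B(\beta(t),\beta(t'))\leq|t-t'|$. The triangle inequality then gives
\[
\rho_{\beta(t)}\bigl(d_F(\sigma(t),\sigma(t'))\bigr)\leq2|t-t'| .
\]
So the pointwise Lipschitz constants of $\beta$ and $\sigma$ at $t$ are at most $1$ and $2/f(\beta(t))$. As $f\circ\beta$ is positive and lower semicontinuous, both curves are Lipschitz. Where $|\sigma'|=0$, the warped speed is $|\beta'|\leq1$. Where $|\sigma'|>0$, we have $f(\beta)\leq2/|\sigma'|<\infty$, and the warped speed is $1$ by Lemma~\ref{L:pythagoras}. The warped speed is thus at most $1$ almost everywhere, and \eqref{E:warped} follows.
\end{proof}

\begin{proof}[Proof of (3)]
Rescale so that $X$ has curvature at least $-1$. Let $\kappa$ be the curvature of $F$, and let $2\pi\sn(s)$ be the length of a circle of radius $s$ in $F$. We claim that, if $s=d_F(p,q)$ is positive and less than the injectivity radius of $F$, then
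\begin{equation}\label{E:sine}
f(y')\sn(s)\leq\sinh d(\Phi(y,p),\Phi(y',q))\qquad\text{for all }y,y'\in B .
\end{equation}

The right-hand side is continuous in $y$, so we may assume that $y$ is principal. Let $c:[0,r]\to X$ be a geodesic from $x=\Phi(y,p)$ to $z=\Phi(y',q)$. As above, an initial piece of $c$ lifts to a Lipschitz curve $(\beta,\sigma)$ starting at $(y,p)$, with $f(\beta)|\sigma'|\leq1$ almost everywhere. Put $u(t)=\int_0^t|\sigma'|$.

Let $R_\theta$ be the rotation of $F$ about $p$ by an angle $\theta>0$, in a plane containing the direction of $q$. By (1), it acts on $X$ and fixes $x$. Let $\alpha$ be the angle between $c$ and $R_\theta c$. As $t\to0$,
\[
d(c(t),R_\theta c(t))\leq(1+o(1))\,\theta f(\beta(t))u(t).
\]
If $u$ vanishes near $0$, then $c=R_\theta c$ near $0$ and $\alpha=0$. Otherwise, fix $\lambda>1$. The inequality $u(t)\leq\lambda tu'(t)$ holds on a set of positive measure in every neighborhood of $0$. If it did not, $u(t)t^{-1/\lambda}$ would be positive and non-increasing near $0$, which is impossible as $u(t)=O(t)$. At almost all such times $f(\beta)u\leq u/u'\leq\lambda t$. Hence $2\sin(\alpha/2)\leq\theta$ in either case. By hinge comparison,
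\[
\rho_{y'}(d_F(q,R_\theta q))=d(z,R_\theta z)\leq2\sin(\alpha/2)\sinh r\leq\theta\sinh r .
\]
Dividing by $\theta$ and letting $\theta\to0$ proves \eqref{E:sine}.

In particular, $f$ is finite. Also $\limsup_{y'\to y}f(y')\leq\sinh(\rho_y(s))/\sn(s)$, and the right-hand side tends to $f(y)$ as $s\to0$. So $f$ is continuous.

Now let $\beta:[a,b]\to B$ be a geodesic, put $\phi=f\circ\beta$, and suppose that $\phi(b)>\phi(a)+\lambda(b-a)$ for some $\lambda>0$. The function $\phi(t)-\lambda t$ attains its maximum at some $t>a$. With $h=\phi(t)$, we have $h>0$ and $\phi(t-v)\leq h-\lambda v$ for $0\leq v\leq t-a$. For small $\delta>0$ take $s^2=\delta/h$. Join $(\beta(t-\delta),p)$ to $(\beta(t),q)$ at constant speed in both factors. By the Cauchy--Schwarz inequality, the warped length $r$ of this path satisfies
\[
r^2\leq\delta^2+s^2\bigl(h^2-\lambda h\delta+O(\delta^2)\bigr).
\]
By \eqref{E:sine}, $h^2\sn(s)^2\leq\sinh^2r$. Divide by $s^2$ and compare the terms of order $\delta$. The result is $\lambda\leq1+(\kappa+h^2)/3$. Since $f$ is locally bounded, it is locally Lipschitz.

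Finally, $X/L$ is an Alexandrov space, being the quotient of one by a closed group of isometries. It equals $B$ or $B/\tau$, according to the case. Near a principal point, $X$ is bi-Lipschitz to an open subset of $(X/L)\times F$. So $\dim X/L=n-k$.
\end{proof}

\begin{rem}
Alexander and Bishop \cite{AB} characterized the warped products with locally Lipschitz warping function that are Alexandrov spaces. Part (3) makes their criterion applicable to $B\times_fF$. In part (2) we make no assertion about the measure, or about a curvature bound for $B$.
\end{rem}

\section{Rigidity}\label{S:rigidity}

We now show that a large group always has a normal subgroup to which Theorem~\ref{T:isotropic} applies.

\begin{thm}\label{T:rigidity}
Let $X$ be an $n$-space with $\dim\Iso(X)>\fl{n/2}^2+n$. Then $\Iso_0(X)$ has a closed connected normal Lie subgroup whose principal orbit is a space form $F$ of dimension $k>n/2$, $k\geq3$, and
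\[
\tri k\leq\dim\Iso(X)\leq\tri k+\tri{n-k}.
\]
All the conclusions of Theorem~\ref{T:isotropic} hold. In particular, if $X$ is an Alexandrov or $\RCD$ space, it is isometric to $B\times_fF$ or to $(B\times_f\sphere^k)/\mathbb Z_2$.

More generally, let $G\leq\Iso(X)$ be closed and connected, with principal orbits of dimension $m$, and assume only that $\dim G>T(m)$. Then $G$ has such a normal subgroup with $k>m/2$, $k\geq3$, and $\dim G\leq\tri k+\tri{m-k}$.
\end{thm}

We use the notation of \eqref{E:dimG}. The second alternative in the next lemma will be needed in section~\ref{S:gaps}.

\begin{lem}\label{L:normal}
Let $G\leq\Iso(X)$ be closed and connected, where $X$ is an $n$-space, and let $x$ be a principal point with $G_x=H$. Suppose that $\fr m=V\oplus V'$ and $H_0=H_1\times H_2$, with $H_1\subset\SO(V)$ and $H_2\subset\SO(V')$. Suppose that $\dim V\geq3$, that $H_1$ is semisimple and transitive on the unit sphere of $V$, and that one of the following holds:
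\begin{enumerate}
\item[(i)] $H_1$ fixes no non-zero vector of $\Lambda^2V$;
\item[(ii)] $H_2$ fixes no non-zero vector of $\fr h_2\oplus V'$.
\end{enumerate}
Then $\fr l=\fr h_1\oplus V$ is the Lie algebra of a closed connected normal Lie subgroup $L\leq G$. The orbit $Lx$ is principal for $L$ and is isotropic.
\end{lem}

\begin{proof}
The fixed space of $H_1$ in $\fr g$ is $\fr c=\fr h_2\oplus V'$, and $\fr l=[\fr h_1,\fr g]$. Since $\fr c$ commutes with $\fr h_1$, we have $[\fr c,\fr l]\subset\fr l$. The $\fr c$-component of the bracket is an $H_1$-invariant linear map $\Lambda^2V\to\fr c$ whose image is fixed by $H_2$. It vanishes under either (i) or (ii). Hence $\fr l$ is an ideal. It has trivial center, and $[\fr l,\fr l]=\fr l$.

Let $\tilde L$ be the simply connected Lie group with Lie algebra $\fr l$. Its connected subgroup $\tilde H_1$ with Lie algebra $\fr h_1$ is compact, because $\fr h_1$ is compact and semisimple. The space $\tilde L/\tilde H_1$ is isotropic. The center of $\tilde L$ is discrete and moves the base point only to fixed points of $\tilde H_1$, of which there are at most two. So the center is finite.

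The group $\Ad(\tilde L)$ is closed in $\mathrm{GL}(\fr l)$, since a perfect linear Lie algebra is algebraic. Thus $\Ad:\tilde L\to\mathrm{GL}(\fr l)$ is proper. It factors through the homomorphism $\tilde L\to G$, which is therefore proper too. The image $L$ is a closed Lie subgroup of $G$, and it is normal because $\fr l$ is an ideal.

The group $L\cap H$ has Lie algebra $\fr h_1$, so $Lx$ is isotropic. By Lemma~\ref{L:principal}, some point is principal for both $G$ and $L$. Since $L$ is normal, the $L$-principal points form a $G$-invariant set. Hence one of them has $G$-isotropy $H$ and $L$-isotropy $L\cap H$. So $x$ is principal for $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rigidity}]
Let $\dim G>T(m)$. By \eqref{E:dimG}, $\dim H_0>\fl{m/2}^2$, so Lemma~\ref{L:large} applies. The groups $\SO(k)$, $G_2$ and $\Spin(7)$ are semisimple, are transitive on the unit sphere and on the $2$-planes of $V$, and fix no non-zero $2$-form. Lemma~\ref{L:normal} gives a subgroup $L$ whose principal orbit $F$ is isotropic and has constant curvature. So $F$ is a space form of dimension $k>m/2$. Also
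\[
\dim G=k+\dim H_1+(m-k)+\dim H_2\leq\tri k+\tri{m-k}.
\]

Now let $G=\Iso_0(X)$ and $\dim G>T(n)$. By Theorem~\ref{T:bound}, $T(m)\leq T(n)$, so the above applies. If $k\leq n/2$, then $m-k<k\leq\fl{n/2}$ and $\dim G\leq2\tri{\fl{n/2}}\leq T(n)$, a contradiction. The bound $\dim\Iso(X)\geq\tri k$ follows from Theorem~\ref{T:isotropic}(1).
\end{proof}

As a special case, Theorems 3.1 and 4.1 of \cite{GG} hold without a curvature bound.

\begin{cor}
Let $X$ be a proper non-branching geodesic space of covering dimension $n$. Then $\dim\Iso(X)\leq n(n+1)/2$. If $n\geq3$ and equality holds, $X$ is homothetic to $\RR^n$, $\sphere^n$, $\RR P^n$ or $\HH^n$.
\end{cor}

\begin{proof}
The bound is in Theorem~\ref{T:bound}. In the case of equality, Theorem~\ref{T:rigidity} applies and gives $k=n$. Then $L$ is transitive by Theorem~\ref{T:bound}, and we conclude by Theorem~\ref{T:isotropic}(1).
\end{proof}

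The threshold in Theorem~\ref{T:rigidity} is optimal for every $n\geq4$, even for closed Riemannian manifolds.

\begin{example}
Let $j\geq2$. Take $X=\CC P^j$ if $n=2j$, and $X=\CC P^j\times\sphere^1$ if $n=2j+1$. Then $\dim\Iso(X)=T(n)$, and the connected isotropy group is $\UU(j)$. If $X$ were one of the spaces in Theorem~\ref{T:rigidity}, then $\UU(j)$ would contain a group $\SO(k)$, $k\geq3$, acting in the standard way on a subspace $V$ and trivially on $V^\perp$. The subspace $V$ would be complex, and $\SO(k)$ would commute with its complex structure. This is impossible.
\end{example}

\section{Dimension gaps}\label{S:gaps}

Let $\D(n)$ be the set of all integers
\[
\tri{k_1}+\dots+\tri{k_r}+8a+35b,\qquad k_1+\dots+k_r+4a+10b\leq n,
\]
where $r,a,b\geq0$ and $k_i\geq1$ are integers. These are the dimensions of the isometry groups of the products
\begin{equation}\label{E:product}
P=\sphere^{k_1}\times\dots\times\sphere^{k_r}\times(\CC P^2)^a\times(\CC P^5)^b,\qquad\dim P\leq n .
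\end{equation}
The set $\D(n)$ is empty for $n<0$ and increases with $n$, and $\D(p)+\D(q)\subset\D(p+q)$.

\begin{thm}\label{T:gaps}
Let $X$ be an $n$-space, $n\geq1$.
\begin{enumerate}
\item $\dim\Iso(X)\in\D(n)$.
\item If $X$ is not homogeneous, then $\dim\Iso(X)\in\D(n-1)$.
\item If $G\leq\Iso(X)$ is closed, then $\dim G\in\D(n)\cup(14+\D(n-6))$.
\end{enumerate}
In each of the three statements, every value listed is attained on a compact $n$-dimensional Alexandrov space of non-negative curvature.
\end{thm}

For compact groups acting on manifolds, gaps of the kind in (3) go back to Mann \cite{Ma1,Ma2}, and we claim no novelty in that setting. The first sets $\D(n)$ are as follows, with brackets denoting intervals of integers.
\[
\begin{array}{c|l@{\qquad}c|l}
n&\D(n)&n&\D(n)\\\hline
1&[0,1]&6&[0,13]\cup\{15,16,21\}\\
2&[0,3]&7&[0,18]\cup\{21,22,28\}\\
3&[0,4]\cup\{6\}&8&[0,24]\cup\{28,29,36\}\\
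4&[0,8]\cup\{10\}&9&[0,25]\cup[27,31]\cup\{36,37,45\}\\
5&[0,11]\cup\{15\}&10&[0,32]\cup[34,39]\cup\{45,46,55\}
\end{array}
\]
For instance, the gap at $26$ for $n=9$ lies in none of the ranges of \cite[Theorem 6.3]{GG}, and the cases $n=6,10$ are excluded there.

\begin{lem}\label{L:arithmetic}
The set $\D(m)$ contains every integer $N$ with $0\leq N\leq T(m)$, except for $(m,N)=(6,14)$ and $(10,33)$.
\end{lem}

\begin{proof}
We use induction on $m$; the case $m=0$ is trivial. If $m$ is odd, then $T(m)=T(m-1)+1$ and $\D(m)\supset\D(m-1)+\{0,1\}$, which gives the claim.

Let $m$ be even and $1\leq N\leq m^2/4+m$. Write $N=\tri k+r$ with $0\leq r\leq k$. Then $1\leq k\leq m$. Put $l=m-k$. If $r\in\D(l)$, then $N\in\D(m)$. The inequality $N\leq T(m)$ is equivalent to
\begin{equation}\label{E:greedy}
4r\leq2l^2+6l+1-(k-l-1)^2 .
\end{equation}
In particular, $r\leq k\leq l+1+\sqrt{2l^2+6l+1}$. For $l\geq11$ this gives $r\leq3(l+1)\leq(l+1)^2/4\leq T(l)$, so $r\in\D(l)$ by induction. For $l=8,9,10$ it gives $r\leq22,24,27$, so $r\in\D(l)$ by the table.

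For $l=0,\dots,7$, the set $\D(l)$ contains $[0,u_l]$, with $u_l=0,1,3,4,8,11,13,18$. The solutions of \eqref{E:greedy} with $u_l<r\leq k$ and $k\equiv l\pmod2$ are
\[
(l,k,r)=(1,3,2),\ (2,4,4),\ (3,5,5),\ (3,7,5),\ (3,7,6),\ (3,7,7),\ (6,14,14).
\]
They correspond to
\[
(m,N)=(4,8),\ (6,14),\ (8,20),\ (10,33),\ (10,34),\ (10,35),\ (20,119).
\]
Now $8\in\D(4)$ and $35\in\D(10)$ by definition, while $20=\tri4+\tri4$, $34=\tri7+\tri3$ and $119=\tri{13}+\tri7$. Only the two stated exceptions remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gaps}]
Let $G\leq\Iso(X)$ be closed; we may assume that it is connected. Let $x$ be a principal point with isotropy group $H$, and use the notation of \eqref{E:dimG}. Applying Lemma~\ref{L:large} repeatedly, we obtain
\[
\fr m=V_1\oplus\dots\oplus V_r\oplus W,\qquad H_0=K_1\times\dots\times K_r\times K .
\]
Here $K_i\subset\SO(V_i)$ is $\SO(k_i)$, $G_2$ or $\Spin(7)$, with $k_i=\dim V_i\geq3$. The last factor $K\subset\SO(W)$ satisfies $\dim K\leq\fl{w/2}^2$, where $w=\dim W$. Then
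\[
\dim G=\sum_i(k_i+\dim K_i)+(w+\dim K).
\]
Each term $k_i+\dim K_i$ lies in $\D(k_i)$, because $7+14=21\in\D(7)$ and $8+21=29\in\D(8)$. By Lemma~\ref{L:arithmetic}, the last term lies in $\D(w)$, unless $(w,\dim K)$ is $(6,8)$ or $(10,23)$.

The second exception does not occur. The dimension and the rank of a compact Lie group have the same parity, and groups of rank at most $3$ have dimension at most $21$. So a $23$-dimensional subgroup of $\SO(10)$ would have rank $5$. By the Borel--de Siebenthal classification \cite[\S8.10]{Wo}, its Lie algebra would be a sum of algebras $\fr{so}(2a_i)$ and $\fr u(b_j)$ with $\sum a_i+\sum b_j=5$. Such a sum has dimension $45$, $29$, $25$, or at most $21$.

In the first exception, $K$ has dimension $8$ and even rank at most $3$. So $K=\SU(3)$, acting in the standard way on $W=\CC^3$. Thus $\dim G\in\D(m)$, or else $K=\SU(3)$ and $\dim G\in14+\D(m-6)$. Since $m\leq n$ by Theorem~\ref{T:bound}, this proves (3).

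Next we exclude the first exception when $G=\Iso_0(X)$. Apply Lemma~\ref{L:normal} with $V=W$, $H_1=\SU(3)$ and $H_2=K_1\times\dots\times K_r$; condition (ii) holds. We obtain a normal subgroup $L$ whose principal orbit $F=Lx$ is isotropic of dimension $6$. So $F$ is a space form, $\CC P^3$, or complex hyperbolic $3$-space. In each case the identity component of $\Iso(F)_x$ has dimension at least $9$. By Theorem~\ref{T:isotropic}(1), this group extends to a subgroup of $H_0$. But $H_2$ commutes with $L$ and fixes $x$, so $H_0$ acts on $F$ through $\SU(3)$, which has dimension $8$. This is a contradiction. Hence $\dim\Iso(X)\in\D(m)$, and (1) and (2) follow from Theorem~\ref{T:bound}.

It remains to realize the values. Let $P$ be as in \eqref{E:product} and put $X=P\times[0,1]^{n-\dim P}$. This is a compact $n$-dimensional Alexandrov space of non-negative curvature. The group $\Iso_0(X)$ preserves each face of the boundary. Hence it preserves the coordinates of the cube, and it commutes with the nearest point projection to a slice $P\times\{t\}$. So $\Iso_0(X)=\Iso_0(P)$. This realizes all of $\D(n)$. If $\dim P\leq n-1$, then $X$ is not homogeneous, and we obtain all the values in (2). Finally, for $\dim P\leq n-6$, the group $G_2\times\Iso_0(P)$ acting on $\sphere^6\times P\times[0,1]^{n-6-\dim P}$ gives the remaining values in (3).
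\end{proof}

\begin{rem}
Homogeneous Alexandrov spaces are Riemannian manifolds \cite{Be}. So $\D(n-1)$ is also the exact set of dimensions of the isometry groups of the $n$-dimensional Alexandrov spaces that are not Riemannian manifolds without boundary.
\end{rem}

\end{document}
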